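\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\n{\mathbf n}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\h{\mathfrak h}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Mixed normal limits for functionals of harmonizable stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\{X_t:t\in\mathbb Z\}$ be a real harmonizable symmetric $\alpha$-stable sequence with a spectral density, where $0<\alpha<2$. The time averages of $K(X_t)$ have a random limit. We determine the fluctuations around it for functions $K$ with finitely many singularities, such as indicators and non-even powers. Unless the spectral density is too singular, the partial sums converge to a Brownian motion with random variance under the normalization
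\[
N^{1/2}(\log N)^{-(2\nu-1)/(2\alpha)},
\]
where $\nu$ is the decay exponent of the Fourier transform of $K$. In particular, the empirical distribution function converges faster than $N^{-1/2}$ and has a white noise limit, and the non-even power variations of harmonizable fractional stable motion are asymptotically mixed normal for all $H<3/4$.
\end{abstract}

\section{Introduction}

Let $X=\{X_t:t\in\mathbb Z\}$ be the stationary sequence
\begin{equation}\label{X}
X_t=\sum_{k=1}^\infty\Gamma_k^{-1/\alpha}\cos(t\theta_k+\varphi_k),\qquad 0<\alpha<2 .
\end{equation}
Here $\Gamma_1<\Gamma_2<\cdots$ is a unit rate Poisson process, the frequencies $\theta_k$ have a density $f$ on the circle $\T=[-\pi,\pi)$, and the phases $\varphi_k$ are uniform on $\T$. The Poisson process, the frequencies and the phases are all independent. The series converges almost surely. With $\iota=\sqrt{-1}$ and $J_n$ the Bessel functions of the first kind, the exponential formula for Poisson processes gives
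\begin{equation}\label{cf}
\E e^{\iota\sum_tu_tX_t}=\exp\Big(-\kappa_\alpha\int_\T\Big|\sum_tu_te^{\iota t\lambda}\Big|^\alpha f(\lambda)d\lambda\Big),\qquad
\kappa_\alpha=\alpha\int_0^\infty\frac{1-J_0(z)}{z^{1+\alpha}}dz .
\end{equation}
Up to a scale factor, this is the law of the general real harmonizable symmetric $\alpha$-stable sequence with an absolutely continuous control measure, see \cite[Chapter 6]{ST}.

The main example comes from harmonizable fractional stable motion $Y^H$, $0<H<1$. This is one of the two standard stable analogues of fractional Brownian motion, and is defined by
\[
\E e^{\iota\sum_ju_jY^H_{s_j}}=\exp\Big(-\int_\R\Big|\sum_ju_j(e^{\iota s_j\lambda}-1)\Big|^\alpha|\lambda|^{-\alpha H-1}d\lambda\Big).
\]
Its increments $Y^H_{t+1}-Y^H_t$ have the law of a constant multiple of (\ref{X}), with $f$ proportional to
\begin{equation}\label{fH}
|e^{\iota\lambda}-1|^\alpha\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-\alpha H-1}.
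\end{equation}

Mixed moving averages and harmonizable processes are two of the three components in Rosi\'nski's decomposition of stationary stable processes \cite{Ros}. For moving averages with coefficients of order $j^{-\beta}$, the partial sums of $K(X_t)$ have a detailed limit theory. The limit is Gaussian for $\alpha\beta>2$ \cite{Hsing}. For $1<\alpha\beta<2$ it is $\alpha$-stable if $\beta<1$ \cite{KS} and $\alpha\beta$-stable if $\beta>1$ \cite{S,Honda}. Liu, Xiong and Xu \cite{LXX} extended the long memory results to general domains of attraction. The critical cases are treated in \cite{XXY}, and linear fractional stable motion in \cite{BHP}.

Much less is known for harmonizable processes. They are not ergodic \cite{CHW}, and Hoang and Spodarev \cite{HS} used the series representation to compute limits of time averages. Let $\cG=\sigma(\Gamma_k:k\ge1)$. Given $\cG$, the variable $X_0$ has the smooth density
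\[
g(y)=\frac1{2\pi}\int_\R e^{-\iota uy}\prod_{k\ge1}J_0(u\Gamma_k^{-1/\alpha})\,du,
\]
and the time average of $K(X_t)$ tends to $\int Kg$. The second order problem is to find the limit law of
\[
\bigg\{S_{[Ns]}:=\sum_{t=1}^{[Ns]}\Big[K(X_t)-\int_\R K(y)g(y)dy\Big]:\ s\ge0\bigg\}.
\]
The closest result is due to Basse-O'Connor and Podolskij \cite{BP}. They obtained a L\'evy-driven Rosenblatt limit for the quadratic variation of harmonizable fractional stable motion when $H>1/2$ and $\alpha(1-H)<1/2$. To our knowledge, no limit law for $S_N$ has been found for a non-polynomial $K$, even for an indicator.

We solve this problem under the following assumptions, in which $\widehat K(u)=\int e^{\iota ux}K(x)dx$.
\begin{enumerate}
\item[({\bf A1})] $K=K_0+K_1$ with real $K_0$ and $K_1$. The function $K_0$ is square integrable and compactly supported, and
\[
\widehat K_0(u)=u^{-\nu}\Big(\sum_{i=1}^mb_ie^{\iota uy_i}+o(1)\Big)\quad\text{as }u\to+\infty
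\]
for some $\nu>1/2$, complex numbers $b_i$ and distinct real numbers $y_i$. The function $K_1$ is smooth, and there is $d\ge0$ such that $|K_1^{(j)}(x)|\le c_j(1+|x|)^d$ for all $j\ge0$.
\item[({\bf A2})] $f(\lambda)\le c|\lambda|^{\delta-1}$ on $\T$ for some $\delta\in(0,1]$.
\end{enumerate}
Multiplying by a smooth cutoff near the singular point shows that ({\bf A1}) holds for $1_{\{x\le y\}}$, with $\nu=1$, $y_1=y$ and $b_1=-\iota$. It also holds for $|x|^q$, $q>-1/2$, with $\nu=q+1$, $y_1=0$ and $b_1=-2\Gamma(q+1)\sin(\pi q/2)$. Every bounded $f$ satisfies ({\bf A2}) with $\delta=1$, and (\ref{fH}) satisfies it with $\delta=\min\{1,\alpha(1-H)\}$.

The normalization involves the entropy of the probability weights $\{J_n(z)^2:n\in\mathbb Z\}$. Put
\[
\h=-\alpha\int_0^\infty\sum_{n\in\mathbb Z}J_n(z)^2\log J_n(z)^2\,\frac{dz}{z^{1+\alpha}}\in(0,\infty),\qquad r_N=\Big(\frac{\log N}{\h}\Big)^{1/\alpha}.
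\]
Let $K_\infty(x)=\int K(x+y)g(y)dy$. Our main results are as follows.

\begin{theorem}\label{thm1}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}. Suppose that $\delta>\alpha/2$, or that $\delta>\alpha/4$ and $K$ is even. Then the finite-dimensional distributions of $\{N^{-1/2}r_N^{\nu-1/2}S_{[Ns]}:s\ge0\}$ converge to those of $\{\sigma_KB_s:s\ge0\}$, where $B$ is a standard Brownian motion independent of $\cG$ and
\[
\sigma_K^2=\frac1{\pi(2\nu-1)}\sum_{i=1}^m|b_i|^2g(y_i).
\]
The convergence also holds conditionally on $\cG$, almost surely.
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm({\bf A1})} and {\rm({\bf A2})} with $\delta<\alpha/2$, and let $f(\lambda)\sim c_f|\lambda|^{\delta-1}$ as $\lambda\to0$. Put $H=1-\delta/\alpha$. Then the finite-dimensional distributions of $\{N^{-H}S_{[Ns]}:s\ge0\}$ converge to those of $\{(\kappa_\alpha c_f)^{1/\alpha}K_\infty'(0)Y^H_s:s\ge0\}$, where $Y^H$ is independent of $\cG$.
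\end{theorem}

Theorem \ref{thm1}, the two examples above and the Cram\'er--Wold device give the next statement. In it, $Z,Z_1,Z_2,\dots$ are independent standard normal variables, independent of $\cG$.

\begin{corollary}\label{cor}
{\rm(i)} If {\rm({\bf A2})} holds with $\delta>\alpha/2$, in particular if $f$ is bounded, then for distinct $y_1,\dots,y_m$,
\[
\sqrt{Nr_N}\,\Big(\frac1N\sum_{t=1}^N1_{\{X_t\le y_i\}}-\int_{-\infty}^{y_i}g\Big)_{i\le m}\overset{\mathcal L}{\longrightarrow}\Big(\sqrt{g(y_i)/\pi}\;Z_i\Big)_{i\le m}.
\]
{\rm(ii)} If $f$ is proportional to {\rm(\ref{fH})} with $0<H<3/4$, and $q>-1/2$, then
\[
\sqrt N\,r_N^{q+1/2}\Big(\frac1N\sum_{t=1}^N|X_t|^q-\int|y|^qg(y)dy\Big)\overset{\mathcal L}{\longrightarrow}2\Gamma(q+1)\sin\Big(\frac{\pi q}2\Big)\sqrt{\frac{g(0)}{\pi(2q+1)}}\;Z .
\]
\end{corollary}

\begin{remark}\rm
(i) The first term of (\ref{X}) has a positive density on $(-\Gamma_1^{-1/\alpha},\Gamma_1^{-1/\alpha})$. Hence $g(y)>0$ for $|y|<\sum_k\Gamma_k^{-1/\alpha}$, which is the whole line if $\alpha\ge1$. In particular, the limit in Corollary \ref{cor}(ii) is nondegenerate unless $q$ is an even integer.

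(ii) The variance does not give the right scale. If $f$ is constant, the $X_t$ are pairwise independent given $\cG$, so $\mathrm{Var}(S_N|\cG)=N\,\mathrm{Var}(K(X_0)|\cG)$. Nevertheless $S_N/\sqrt N\to0$ in probability. The failure of the usual central limit theorem for pairwise independent sequences is well known, see \cite{J}.

(iii) We obtain no nondegenerate limit when $\delta=\alpha/2$ and $K$ is not even, or when $\delta\le\alpha/4$ and $K$ is even. If $K=K_1$ is smooth, Theorem \ref{thm1} only says that $S_N=o_\P(\sqrt N(\log N)^{-A})$ for every $A$.
\end{remark}

The range $H<3/4$ in Corollary \ref{cor}(ii) is the one in the Breuer--Major theorem for fractional Brownian motion \cite{BM}. The rate is different, and the limit depends only on the singularities of $K$. If $1/2<H<3/4$ and $\alpha(1-H)<1/2$, the non-even power variations are mixed normal although the quadratic variation in \cite{BP} is not. Given $\cG$, the sum $S_N$ is an ergodic sum for a random translation of an infinite-dimensional torus. In finite dimensions such sums have non-Gaussian limits, as in the theorems of Kesten \cite{Kes} and of Dolgopyat and Fayad \cite{DF}.

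Our method is adapted from \cite{LXX}. There $K$ is written as a Fourier integral, which turns conditional expectations into products of characteristic functions. The sum is expanded in orthogonal projections, as in \cite{HH}, and the von Bahr--Esseen inequality \cite{vBE} with exponent below $2$ helps to isolate the main term. Lemma \ref{lemvbe} below plays the part of that inequality.

We add a cut of the Fourier integral at $|u|=r_N$. The expansion of $e^{\iota uX_t}$ in combinations of the frequencies $\theta_k$ has about $\exp(\h|u|^\alpha)$ significant terms, and a term resonates with probability of order $1/N$. The range $|u|<r_N$ therefore has too few terms to resonate and is negligible, although it carries nearly all of the variance. The range $|u|>r_N$ gives the Gaussian limit. The main estimate for it is Proposition \ref{propp}, whose first step resembles the moment recursion of Kahane and Peyri\`ere for random cascades \cite{KP}.

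Below, $c$ and $\kappa$ are positive constants whose values may vary. They do not depend on $N$, but may depend on the realization of $\{\Gamma_k\}$. Section 2 collects estimates for Bessel functions and for sums along a random translation. Section 3 proves the two theorems.

\section{Preliminaries}

Until the last step of Section 3.2 we condition on $\cG$. Thus $x_k=\Gamma_k^{-1/\alpha}$ is a fixed positive sequence with $x_k\sim k^{-1/\alpha}$, and $\P$ and $\E$ refer to $\theta=(\theta_k)$ and $\varphi=(\varphi_k)$.

We use the following classical facts \cite{W}. With $j_n=\iota^nJ_n=j_{-n}$,
\[
e^{\iota z\cos\varphi}=\sum_{n\in\mathbb Z}j_n(z)e^{\iota n\varphi},\qquad\sum_nJ_n(z)^2=1,\qquad|J_n(z)|\le\frac{|z/2|^{|n|}}{|n|!},\qquad|J_0(z)|\le c|z|^{-1/2},
\]
and $3/4\le J_0(z)\le1-z^2/5$ for $|z|\le1$. Integration by parts in the formula for the Fourier coefficients, together with the factorial bound for $|z|\le1$, gives for every $A>0$
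\begin{equation}\label{bes}
|J_n(z)|\le c_A|z|^l(1+|z|)^A(1+|n|)^{-A},\qquad l\in\{0,1,2\},\ |n|\ge l .
\end{equation}
Put
\[
\Phi_k(u)=\prod_{i>k}J_0(ux_i),\qquad\rho_p(z)=\sum_n|J_n(z)|^p,\qquad\Lambda(p)=\alpha\int_0^\infty\log\rho_p(z)\frac{dz}{z^{1+\alpha}} .
\]

\begin{lemma}\label{lembes}
{\rm(i)} For $|u|\ge1$ and $k\ge0$ we have $|\Phi_k(u)|\le\exp(-cu^2\max\{k,|u|^\alpha\}^{1-2/\alpha})$. If at most $\ell$ factors are deleted from $\Phi_0(u)$, the modulus of the remaining product is at most $c_\ell e^{-c|u|^\alpha}$ for all $u$.

{\rm(ii)} For $p>\max\{1,\alpha\}$ we have $\sum_k\log\rho_p(ux_k)=(\Lambda(p)+o(1))|u|^\alpha$ as $|u|\to\infty$. Moreover, $0<\h<\infty$ and $\Lambda(p)\sim(2-p)\h/2$ as $p\to2$.
\end{lemma}

\begin{proof}
(i) Keep only the factors with $|u|x_i\le1$. Each lies between $3/4$ and $e^{-u^2x_i^2/5}$, and they include all $i>c\max\{k,|u|^\alpha\}$. Now use $\sum_{i>M}x_i^2\ge cM^{1-2/\alpha}$.

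(ii) By (\ref{bes}) and $\max_n|J_n|\ge1/\sum_n|J_n|$, the continuous function $\log\rho_p$ satisfies
\begin{equation}\label{rho}
|\log\rho_p(z)|\le c\min\{|z|^{p\wedge2},\log(2+|z|)\}.
\end{equation}
Dominated convergence gives, as $u\to\infty$,
\[
u^{-\alpha}\sum_k\log\rho_p(ux_k)=\int_0^\infty\log\rho_p(ux_{\lceil su^\alpha\rceil})ds\to\int_0^\infty\log\rho_p(s^{-1/\alpha})ds=\Lambda(p).
\]
The function $p\mapsto\log\rho_p(z)$ is convex and vanishes at $p=2$, where its derivative is $\frac12\sum_nJ_n^2\log J_n^2$. Its difference quotients at $2$ are monotone in $p$, and integrable by (\ref{rho}). The last assertions follow.
\end{proof}

On $\T^{\mathbb N}$ with its Haar probability measure, let $V_k(\varphi)=\sum_{i\le k}x_i\cos\varphi_i$ and $V=V_\infty$. Then $X_t=V(\varphi+t\theta)$. The densities of $V_k$, $3\le k\le\infty$, are uniformly bounded, because the product of three factors $J_0$ is integrable. By Plancherel's formula,
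\begin{equation}\label{pl}
\Big\|\int w(u)e^{\iota uV_k}du\Big\|_2\le c\|w\|_2,\qquad3\le k\le\infty,\quad w\in L^2(\R).
\end{equation}
Hoeffding's inequality gives $\P(|V-V_k|>y)\le2e^{-cy^2}$ for $k\ge0$. Since $V_6$ has a compactly supported $C^1$ density, it follows that $g$ and $g'$ have Gaussian decay.

The characters of $\T^{\mathbb N}$ are $e^{\iota\n\cdot\varphi}$, where $\n$ is a finitely supported sequence of integers. Let $\deg\n$ be the number of its nonzero entries, and let $c_\n(F)$ be the Fourier coefficients of a function $F$. We write
\begin{equation}\label{coef}
F_w=\int w(u)e^{\iota uV}du,\qquad\text{so that}\qquad c_\n(F_w)=\int w(u)\prod_kj_{n_k}(ux_k)\,du .
\end{equation}

To handle finite-dimensional distributions, fix a step function $\omega=\sum_ju_j1_{(0,s_j]}$ and put $\omega_t=\omega(t/N)$. Define $D(\lambda)=\sum_t\omega_te^{\iota t\lambda}$ and
\[
\cS(F;\lambda)=\sum_t\omega_te^{\iota t\lambda}F(\varphi+t\theta)=\sum_\n c_\n(F)e^{\iota\n\cdot\varphi}D(\lambda+\n\cdot\theta),\qquad\cS(F)=\cS(F;0).
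\]
Then $\sum_ju_jS_{[Ns_j]}=\cS(K(V)-\E K(V))$. Also $|D(\lambda)|\le c\min\{N,|\lambda|^{-1}\}$ on $\T$, so $\int_\T|D|^a\le cN^{a-1}$ for $a>1$.

For $n\ne0$, the density of $n\theta_1$ on $\T$ is $f_n(y)=|n|^{-1}\sum_{j=1}^{|n|}f((y+2\pi j)/n)$. Jensen's inequality gives $\|f_n\|_a\le\|f\|_a$ for $a\ge1$. By ({\bf A2}), this norm is finite if $1-1/a<\delta$.

\begin{lemma}\label{lemvbe}
Suppose that $F\in L^2(\T^{\mathbb N})$ and that $c_\n(F)=0$ whenever $\deg\n<\ell$. If $0<\tau\le1$, $\tau<\ell\delta$ and $\tau<p\le2$, then, uniformly in $\lambda$,
\[
\E|\cS(F;\lambda)|^p\le cN^{p-\tau}\sum_\n|c_\n(F)|^p .
\]
\end{lemma}

\begin{proof}
Given $\theta$, the terms of $\cS(F;\lambda)$ are orthogonal. Hence
\[
\E|\cS(F;\lambda)|^p\le\E\Big(\sum_\n|c_\n|^2|D(\lambda+\n\cdot\theta)|^2\Big)^{p/2}\le\sum_\n|c_\n|^p\,\E|D(\lambda+\n\cdot\theta)|^p .
\]
Let $1-1/a=\tau/\ell$. If $\deg\n\ge\ell$, Young's inequality shows that the density of $\n\cdot\theta$ has $L^{1/(1-\tau)}$ norm at most $\|f\|_a^\ell<\infty$. By H\"older's inequality, the last expectation is at most $c(\int|D|^{p/\tau})^\tau\le cN^{p-\tau}$.
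\end{proof}

Fix an integer $\ell_0>1/\delta$. Let $\Pi'$ and $\Pi$ be the orthogonal projections onto the closed spans of the characters of degree at least $\ell_0$ and at least $\ell_0+1$, respectively. Lemma \ref{lemvbe} with $\tau=1$ and $p=2$ gives
\begin{equation}\label{L2}
\E|\cS(\Pi F;\lambda)|^2+\E|\cS(\Pi'F;\lambda)|^2\le cN\|F\|_2^2 .
\end{equation}

\section{Proofs of main results}

We first show that only the linear term and the terms of high degree matter. Let $\chi$ be a smooth even function with compact support which equals $1$ on $[-1,1]$. Put $R=\log N$, $K_N=K\chi(\cdot/R)$ and $w_N(u)=\widehat K_N(-u)/2\pi$, so that $K_N(V)=F_{w_N}$. For large $N$ we have $K_N=K_0+K_1\chi(\cdot/R)$. Integration by parts gives, for every $A>0$,
\begin{equation}\label{wN}
|\widehat K_N(u)-\widehat K_0(u)|\le c_AR^{d+1}(1+|u|)^{-A},\qquad\|w_N\|_\infty\le cR^{d+1}.
\end{equation}
Put $a_N=-\int K_Ng'$. Then $a_N\to K_\infty'(0)$, and $a_N=0$ if $K$ is even.

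\begin{proposition}\label{propred}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}. For $0<\gamma<\min\{2\delta,1,\alpha\}/\alpha$,
\[
\cS(K(V)-\E K(V))=a_N\cS(V)+\cS(\Pi F_{w_N})+o_\P(N^{1-\gamma}).
\]
Moreover, $\cS(V)=O_\P(N^{1-\gamma})$ for $0<\gamma<\min\{\delta/\alpha,1\}$.
\end{proposition}

\begin{proof}
The Gaussian tail of $V$ gives $\|K(V)-F_{w_N}\|_2\le cN^{-2}$. So it suffices to bound $\cS(U)$, where
\[
U=F_{w_N}-\E F_{w_N}-a_NV-\Pi F_{w_N}.
\]
This function contains only characters of degrees $1,\dots,\ell_0$.

Let $\mathbf e_k$ be the $k$th unit vector. We have $c_{\pm\mathbf e_k}(V)=x_k/2$, $a_N=\int\iota uw_N(u)\Phi_0(u)du$ and $|j_1(z)-\frac{\iota z}2J_0(z)|\le cz^2$. By (\ref{coef}) and Lemma \ref{lembes}(i), $|c_{\pm\mathbf e_k}(U)|\le cR^{d+1}x_k^2$. For the other coefficients we use (\ref{bes}) in (\ref{coef}). Altogether,
\[
|c_{n\mathbf e_k}(U)|\le c_AR^{d+1}x_k^2|n|^{-A},\qquad|c_\n(U)|\le c_AR^{d+1}\prod_{k:\,n_k\ne0}x_k|n_k|^{-A}\quad(2\le\deg\n\le\ell_0).
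\]
Thus $\sum|c_\n(U)|^p\le cR^{p(d+1)}$ holds for the degree one part if $p>\alpha/2$, and for the remaining part if $p>\alpha$.

Take $\gamma'$ with $\gamma<\gamma'<\min\{2\delta,1,\alpha\}/\alpha$, and apply Lemma \ref{lemvbe} with $\tau=\gamma'p$. For the first part take $\ell=1$ and $p$ close to $\alpha/2$. For the second take $\ell=2$ and $p$ close to $\alpha$. Both parts contribute $O_\P(R^{d+1}N^{1-\gamma'})$. The bound for $\cS(V)$ is the same lemma with $\ell=1$, $\tau=\gamma p$ and $p>\alpha$ close to $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Write $r=r_N$ and $A_N=N^{1/2}r^{1/2-\nu}$. Since $r^\alpha=\h^{-1}\log N$, any power of $r$ is $N^{o(1)}$, while $e^{-cr^\alpha}=N^{-\kappa}$. Fix $\epsilon\in(0,1/2)$ and let
\[
\cB=\{u:(1+\epsilon)r\le|u|\le r/\epsilon\}.
\]
Split $w_N=w'+w''+W$, where $w'=w_N1_{\{|u|\le(1-\epsilon)r\}}$ and $W=w_N1_\cB$. By ({\bf A1}) and (\ref{wN}), uniformly in $u\ge r/2$,
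\begin{equation}\label{asym}
\widehat K_N(u)=u^{-\nu}\Big(\sum_ib_ie^{\iota uy_i}+o(1)\Big).
\end{equation}

\begin{lemma}\label{lemlow}
We have $\cS(\Pi F_{w'})=o_\P(A_N)$ and $\limsup_NA_N^{-2}\E|\cS(\Pi F_{w''})|^2\le c(\epsilon+\epsilon^{2\nu-1})$, where $c$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
The second bound follows from (\ref{L2}), (\ref{pl}) and (\ref{asym}). For the first, use Lemma \ref{lembes}(ii) to choose $p\in(\max\{1,\alpha\},2)$ with $0<(1-\epsilon)^\alpha\Lambda(p)<(2-p)\h/2$. By (\ref{coef}) and Minkowski's inequality,
\[
\sum_\n|c_\n(F_{w'})|^p\le\Big(\int|w'(u)|\prod_k\rho_p(ux_k)^{1/p}du\Big)^p\le N^{(1-\epsilon)^\alpha\Lambda(p)/\h+o(1)}\le cN^{(2-p)/2-\kappa}.
\]
Lemma \ref{lemvbe} with $\tau=1$ now gives $\E|\cS(\Pi F_{w'})|^p\le cN^{p/2-\kappa}$.
\end{proof}

It remains to study the band $\cB$, and constants may now depend on $\epsilon$. By Lemma \ref{lembes}(ii) we can fix $p\in(2,3)$ such that
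\begin{equation}\label{p}
f\in L^{2/(4-p)}\subset L^{p/2},\qquad(1+\epsilon)^\alpha\Lambda(p)<-(p-2)\h/2 .
\end{equation}
Choose $\zeta$ with $\frac{p\alpha}{p-\alpha}<\zeta<\frac{2\alpha}{2-\alpha}$ and put $k_1=[r^\zeta]$. Then $\zeta>\alpha$, and $\eta:=2-\zeta(2-\alpha)/\alpha$ lies in $(0,\alpha)$. From $x_k\sim k^{-1/\alpha}$ and Lemma \ref{lembes}(i), we obtain for large $N$
\begin{equation}\label{k1}
\sum_{k>k_1}(rx_k)^p=o(1),\qquad\sup_{u\in\cB}|\Phi_{k_1}(u)|\le e^{-cr^\eta},\qquad\sum_{i\in I}(rx_i)^2\ge cr^\alpha,
\end{equation}
where $I=\{i\le k_1:4rx_i\le\epsilon\}$. Let $\Omega_N=\sum_t\omega_t^2$, so that $\Omega_N/N\to\int\omega^2$.

\begin{lemma}\label{lemlln}
Let $G=\int w(u)e^{\iota uV_k}du$. The following hold uniformly in $k\ge k_1$ and in $w\in L^2(\R)$ supported in $\cB$.
\begin{enumerate}
\item[\rm(i)] $\|G-\Pi'G\|_2\le cN^{-\kappa}\|w\|_2$.
\item[\rm(ii)] $\E\big(\int_\T|\cS(G;\lambda)|^2d\lambda\big)^2\le cN^2\|w\|_2^4$.
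\item[\rm(iii)] For each bounded measurable function $\psi$ on $\T$,
\[
\E\Big|\int_\T|\cS(G;\lambda)|^2\psi(\lambda)d\lambda-\Omega_N\|G\|_2^2\int_\T\psi\Big|\le o(N)\|w\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\|G\|_\infty\le\|w\|_1\le c\sqrt r\|w\|_2$ throughout. For $u\in\cB$, weighting the coefficients by $2^{-\deg\n}$ and applying (\ref{k1}) gives
\[
\|(1-\Pi')e^{\iota uV_k}\|_2^2\le2^{\ell_0}\prod_{i\le k}\frac{1+J_0(ux_i)^2}2\le ce^{-cr^\alpha}.
\]
Integrating against $|w|$ proves (i).

Put $G_t=G(\varphi+t\theta)$ and $C_h=\sum_t\omega_t\omega_{t+h}G_t\overline{G_{t+h}}$. We claim that for each fixed $h$,
\begin{equation}\label{Ch}
\E\big|C_h-1_{\{h=0\}}\Omega_N\|G\|_2^2\big|^2\le cN^{2-\kappa}\|w\|_2^4 .
\end{equation}
For $h=0$, apply Lemma \ref{lemvbe} to $|G|^2-\|G\|_2^2$ with the step function $\omega^2$, exponent $2$, $\ell=1$ and $\tau=\delta/2$.

Let $h\ne0$ and $(t_1,t_2,t_3,t_4)=(t,t+h,t',t'+h)$. Then
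\[
|\E\,G_{t_1}\overline{G_{t_2}}\,\overline{G_{t_3}}G_{t_4}|\le\|w\|_1^4\sup_{v_1,\dots,v_4\in\cB}\prod_{i\le k}\Big|\int_\T J_0(x_i|P(\lambda)|)f(\lambda)d\lambda\Big|,\qquad P(\lambda)=\sum_{a=1}^4v_ae^{\iota t_a\lambda}.
\]
We have $|\widehat f(h)|<1$, and $\widehat f$ vanishes at infinity. So there is $L=L(h)$ such that $\int|P|^2f\ge c\sum_av_a^2\ge cr^2$ whenever $|t-t'|>L$. For $i\in I$ we have $x_i|P|\le1$, and the $i$th factor is then at most $1-c(rx_i)^2$. By (\ref{k1}), the product is at most $e^{-cr^\alpha}$. Only $O(N)$ pairs $(t,t')$ with $|t-t'|\le L$ occur in $|C_h|^2$, and (\ref{Ch}) follows.

Since $\int|\cS(G;\lambda)|^2d\lambda=2\pi C_0$, (ii) follows from (\ref{Ch}) and (\ref{pl}). The bound (\ref{Ch}) also gives (iii) for trigonometric polynomials $\psi$. For any bounded $\psi$, (\ref{L2}), (i) and Parseval's identity give
\[
\E\int|\cS(G;\lambda)|^2|\psi(\lambda)|d\lambda\le cN\|w\|_2^2\big(\|\psi\|_1+N^{-\kappa}\|\psi\|_\infty\big).
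\]
Applying this to the difference between $\psi$ and its Fej\'er means proves (iii) in general.
\end{proof}

We next introduce the orthogonal projections. Let $\cF_k=\sigma(\theta_i,\varphi_i:i\le k)$, and let $E_k$ average a function on $\T^{\mathbb N}$ over the coordinates $\varphi_i$ with $i>k$. Then
\[
\E[\cS(F;\lambda)|\cF_k]=\cS(E_kF;\lambda),\qquad E_kF_w=\int w(u)\Phi_k(u)e^{\iota uV_k}du .
\]
Let $w$ be supported in $\cB$ and $k>k_1$. For large $N$ we have $|u|x_k\le1$ on $\cB$, and
\begin{equation}\label{proj}
(E_k-E_{k-1})F_w=\sum_{n\ne0}e^{\iota n\varphi_k}G_{k,n},\qquad G_{k,n}=\int w_{k,n}(u)e^{\iota uV_{k-1}}du=E_{k-1}F_{\widetilde w_{k,n}},
\end{equation}
where
\[
w_{k,n}(u)=w(u)\Phi_k(u)j_n(ux_k),\qquad\widetilde w_{k,n}(u)=w(u)\frac{j_n(ux_k)}{J_0(ux_k)} .
\]
The identity $\Phi_k(u)^2\sum_{n\ne0}J_n(ux_k)^2=\Phi_k(u)^2-\Phi_{k-1}(u)^2$ and the factorial bound for $J_n$ give
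\begin{equation}\label{tel}
\sum_{k>k_1}\sum_{n\ne0}\|w_{k,n}\|_2^2\le\|w\|_2^2,\qquad\sum_{|n|\ge l}\|\widetilde w_{k,n}\|_2\le c(rx_k)^l\|w\|_2\quad(l=1,2).
\end{equation}
For a random function $Z$ on $\T$, write $\|Z\|_*=(\E\int_\T|Z(\lambda)|^pd\lambda)^{1/p}$.

\begin{proposition}\label{propp}
For all large $N$ and all $w\in L^2(\R)$ supported in $\cB$,
\[
\|\cS(F_w;\cdot)\|_*\le c\sqrt N\|w\|_2 .
\]
\end{proposition}

\begin{proof}
We first bound a single exponential up to a power of $r$, and then remove that loss.

\noindent{\bf Step 1} Fix $u\in\cB$ and put $Z_k(\lambda)=\cS(e^{\iota uV_k};\lambda)$. Then $Z_0=D$, $\int|Z_k|^2=2\pi\Omega_N$, and
\[
Z_k(\lambda)=\sum_nj_n(ux_k)e^{\iota n\varphi_k}Z_{k-1}(\lambda+n\theta_k).
\]
For a summable nonnegative sequence $(z_n)$,
\begin{equation}\label{elem}
\Big(\sum_nz_n\Big)^p\le\sum_nz_n^p+c\sum_{n\ne n'}(1+|n|)^3z_nz_{n'}^{p-1}.
\end{equation}
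To see this, let $z_{n'}$ be the largest term and $Q$ the sum of the others. Then $(z_{n'}+Q)^p\le z_{n'}^p+c(z_{n'}^{p-1}Q+Q^p)$, and H\"older's inequality gives
\[
Q^p\le c\sum_{n:\,n\ne n'}(1+|n|)^pz_n^p\le cz_{n'}^{p-1}\sum_{n:\,n\ne n'}(1+|n|)^3z_n .
\]
For $n\ne n'$, Young's inequality and (\ref{p}) yield
\begin{align*}
&\E\Big[\int|Z_{k-1}(\lambda+n\theta_k)|\,|Z_{k-1}(\lambda+n'\theta_k)|^{p-1}d\lambda\,\Big|\,\cF_{k-1}\Big]\\
&\quad=\iint|Z_{k-1}(\lambda+y)|\,|Z_{k-1}(\lambda)|^{p-1}f_{n-n'}(y)\,dy\,d\lambda\le\|f\|_{2/(4-p)}\Big(\int|Z_{k-1}|^2\Big)^{p/2}\le cN^{p/2}.
\end{align*}
Hence (\ref{elem}) and (\ref{bes}) give the recursion
\[
\|Z_k\|_*^p\le\rho_p(ux_k)\|Z_{k-1}\|_*^p+cr^cN^{p/2}.
\]
Since $\rho_p\le1$, we obtain
\[
\|Z_{k_1}\|_*^p\le cN^{p-1}\prod_{k\le k_1}\rho_p(ux_k)+ck_1r^cN^{p/2}.
\]
By (\ref{rho}), $\sum_{k>k_1}|\log\rho_p(ux_k)|\le cr^\eta=o(r^\alpha)$. Lemma \ref{lembes}(ii) and (\ref{p}) then bound the product by $N^{-(p-2)/2}$ for large $N$. So $\|Z_{k_1}\|_*\le cr^c\sqrt N$, uniformly in $u\in\cB$. By Minkowski's inequality and (\ref{k1}),
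\begin{equation}\label{start}
\|\cS(E_{k_1}F_w;\cdot)\|_*\le cr^ce^{-cr^\eta}\sqrt N\|w\|_1\le c\sqrt N\|w\|_2 .
\end{equation}

\noindent{\bf Step 2} Let $M_N$ be the supremum of $\|\cS(F_w;\cdot)\|_*/(\sqrt N\|w\|_2)$ over nonzero $w$ supported in $\cB$. It is finite because $|F_w|\le\|w\|_1$. For fixed $\lambda$, the martingale $\{\cS(E_kF_w;\lambda):k\ge k_1\}$ has differences
\[
\Delta_k(\lambda)=\sum_{n\ne0}e^{\iota n\varphi_k}\cS(G_{k,n};\lambda+n\theta_k).
\]
Put $Q_k(\lambda)=\E[|\Delta_k(\lambda)|^2|\cF_{k-1}]$. Rosenthal's inequality for martingales \cite[Theorem 2.12]{HaHe}, integrated over $\lambda$, gives
\begin{equation}\label{ros}
\Big\|\sum_{k>k_1}\Delta_k\Big\|_*^p\le c\,\E\int\Big(\sum_{k>k_1}Q_k(\lambda)\Big)^{p/2}d\lambda+c\sum_{k>k_1}\|\Delta_k\|_*^p .
\end{equation}
By (\ref{proj}) and Jensen's inequality, $\|\cS(G_{k,n};\cdot)\|_*\le M_N\sqrt N\|\widetilde w_{k,n}\|_2$. With (\ref{tel}) this gives
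\[
\|\Delta_k\|_*\le cM_N\,rx_k\sqrt N\|w\|_2 .
\]
Next,
\[
Q_k(\lambda)=\sum_{n\ne0}\int|\cS(G_{k,n};\lambda+y)|^2f_n(y)dy .
\]
The $L^{p/2}(d\lambda)$ norm of the $n$th term is at most $\|f\|_{p/2}\int|\cS(G_{k,n};\lambda)|^2d\lambda$. By Lemma \ref{lemlln}(ii), its $L^{p/2}(\P\times d\lambda)$ norm is at most $cN\|w_{k,n}\|_2^2$. By Minkowski's inequality and (\ref{tel}), the first term on the right of (\ref{ros}) is at most $cN^{p/2}\|w\|_2^p$.

Combining these bounds with (\ref{start}) and taking the supremum over $w$, we find
\[
M_N^p\le c+cM_N^p\sum_{k>k_1}(rx_k)^p .
\]
The sum tends to $0$ by (\ref{k1}), so $M_N$ is bounded.
\end{proof}

\begin{proposition}\label{propclt}
$A_N^{-1}\cS(\Pi F_W)$ converges in law to a centered normal variable with variance $\sigma_\epsilon^2\int\omega^2$, where $\sigma_\epsilon^2=\sigma_K^2((1+\epsilon)^{1-2\nu}-\epsilon^{2\nu-1})$.
\end{proposition}

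\begin{proof}
We use the notation of (\ref{proj}) with $w=W$. By (\ref{asym}), $N\|W\|_2^2\le cA_N^2$. The functions $G_k:=G_{k,1}=G_{k,-1}$ are real, because $W(-u)=\overline{W(u)}$.

\noindent{\bf Step 1} We compute the variance of $F_W$. Let
\[
h_i(x)=\frac1\pi\mathrm{Re}\int_{1+\epsilon}^{1/\epsilon}b_iv^{-\nu}e^{-\iota vx}dv,\qquad\text{so that}\qquad\int h_i^2=\frac{|b_i|^2}\pi\int_{1+\epsilon}^{1/\epsilon}v^{-2\nu}dv .
\]
By (\ref{asym}), the function $\int W(u)e^{\iota ux}du$ differs from $r^{1-\nu}\sum_ih_i(r(x-y_i))$ by $o(r^{1/2-\nu})$ in $L^2(dx)$. Since $g$ is bounded and continuous and the $y_i$ are distinct,
\[
r^{2\nu-1}\|F_W\|_2^2\to\sum_ig(y_i)\int h_i^2=\sigma_\epsilon^2 .
\]
By (\ref{proj}), (\ref{pl}), (\ref{tel}) and (\ref{k1}),
\begin{equation}\label{lin}
\Big\|F_W-\sum_{k>k_1}2G_k\cos\varphi_k\Big\|_2^2\le c\Big(e^{-cr^\eta}+\sum_{k>k_1}(rx_k)^4\Big)\|W\|_2^2=o(r^{1-2\nu}).
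\end{equation}
The terms of this series are orthogonal, and therefore
\begin{equation}\label{var}
2r^{2\nu-1}\sum_{k>k_1}\|G_k\|_2^2\to\sigma_\epsilon^2 .
\end{equation}

\noindent{\bf Step 2} We pass to a martingale with simpler differences. Since $G_k$ does not depend on $\varphi_k$, we have $\Pi(G_k\cos\varphi_k)=(\Pi'G_k)\cos\varphi_k$. By (\ref{lin}) and (\ref{L2}),
\[
\cS(\Pi F_W)=\sum_{k>k_1}\xi_k+o_\P(A_N),\qquad\xi_k=2\,\mathrm{Re}\big(e^{\iota\varphi_k}\cS(\Pi'G_k;\theta_k)\big).
\]
For $b>0$ put $\psi_b=f1_{\{f\le b\}}$ and
\[
\xi_k^b=2\,\mathrm{Re}\big(e^{\iota\varphi_k}\cS(G_k;\theta_k)\big)1_{\{f(\theta_k)\le b\}} .
\]
Both $\xi_k$ and $\xi_k^b$ are martingale differences for $(\cF_k)$, and
\[
\E|\xi_k-\xi_k^b|^2=2\int\E|\cS(\Pi'G_k;\lambda)|^2(f-\psi_b)d\lambda+2\int\E|\cS(G_k-\Pi'G_k;\lambda)|^2\psi_b\,d\lambda .
\]
We bound the first integral by (\ref{L2}) and (\ref{pl}), and the second by Parseval's identity and Lemma \ref{lemlln}(i). Summing with (\ref{tel}) gives
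\begin{equation}\label{trunc}
\E\Big|\sum_{k>k_1}(\xi_k-\xi_k^b)\Big|^2\le cA_N^2\Big(\int(f-\psi_b)+bN^{-\kappa}\Big).
\end{equation}

\noindent{\bf Step 3} We verify the conditions of the martingale central limit theorem. By Lemma \ref{lemlln}(iii), (\ref{tel}) and (\ref{var}),
\[
A_N^{-2}\sum_{k>k_1}\E[(\xi_k^b)^2|\cF_{k-1}]=2A_N^{-2}\sum_{k>k_1}\int|\cS(G_k;\lambda)|^2\psi_b(\lambda)d\lambda\to\sigma_\epsilon^2\int\omega^2\int\psi_b
\]
in $L^1$. By Proposition \ref{propp}, Jensen's inequality, (\ref{tel}) and (\ref{k1}),
\[
\sum_{k>k_1}\E|\xi_k^b|^p\le cb\sum_{k>k_1}\|\cS(G_k;\cdot)\|_*^p\le cbN^{p/2}\|W\|_2^p\sum_{k>k_1}(rx_k)^p=o(A_N^p).
\]
So the conditional variances converge to a constant and Lyapunov's condition holds. We may cut each series at a finite index beyond which its variance is negligible. By \cite[Corollary 3.1]{HaHe}, $A_N^{-1}\sum_k\xi_k^b$ is asymptotically normal with variance $\sigma_\epsilon^2\int\omega^2\int\psi_b$. Letting $b\to\infty$ and using (\ref{trunc}) finishes the proof.
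\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}}: In both cases of the theorem $\delta>\alpha/4$, so Proposition \ref{propred} applies with some $\gamma>1/2$. The term $a_N\cS(V)$ vanishes if $K$ is even, and it is $O_\P(N^{1/2-\kappa})$ if $\delta>\alpha/2$. Together with Lemma \ref{lemlow}, this gives
\[
A_N^{-1}\sum_ju_jS_{[Ns_j]}=A_N^{-1}\cS(\Pi F_W)+A_N^{-1}\cS(\Pi F_{w''})+o_\P(1).
\]
Let $N\to\infty$ and then $\epsilon\to0$. By Proposition \ref{propclt} and Lemma \ref{lemlow}, the left side converges in law to a centered normal variable with variance $\sigma_K^2\int\omega^2$. This is the law of $\sigma_K\sum_ju_jB_{s_j}$.

The argument holds for every positive sequence $x_k\sim k^{-1/\alpha}$, so it proves the conditional statement. Taking expectations of the conditional characteristic functions gives the unconditional one.\hfill\rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{thm2}}

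Here $H>1/2$, and Proposition \ref{propred} applies with $\gamma=\delta/\alpha=1-H$. The norms $\|F_{w_N}\|_2$ are bounded, so $\cS(\Pi F_{w_N})=O_\P(\sqrt N)$ by (\ref{L2}). Therefore
\begin{equation}\label{red2}
N^{-H}\sum_ju_jS_{[Ns_j]}=a_NN^{-H}\sum_t\omega_tX_t+o_\P(1),\qquad a_N\to K_\infty'(0).
\end{equation}
This holds conditionally on $\cG$ almost surely, and hence also unconditionally.

We now remove the conditioning. By (\ref{cf}), the characteristic function of $N^{-H}\sum_t\omega_tX_t$ at $v$ is $\exp(-\kappa_\alpha|v|^\alpha N^{-\alpha H}\int|D|^\alpha f)$. Substitute $\lambda=y/N$. The resulting integrand is dominated by $c\min\{1,|y|^{-\alpha}\}|y|^{\delta-1}$, which is integrable, so
\[
N^{-\alpha H}\int_\T|D|^\alpha f\to c_f\int_\R\Big|\sum_ju_j(e^{\iota s_jy}-1)\Big|^\alpha|y|^{-\alpha H-1}dy .
\]
Thus $N^{-H}\sum_t\omega_tX_t$ converges in law to $(\kappa_\alpha c_f)^{1/\alpha}\sum_ju_jY^H_{s_j}$.

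Fix $T>0$. The finitely many terms of (\ref{X}) with $\Gamma_k\le T$ contribute $O_\P(1)$ to $\sum_t\omega_tX_t$, because $|D(\theta_k)|\le c/|\theta_k|$. The sum of the other terms is independent of the restriction of the Poisson process to $(0,T]$. So the convergence holds jointly with any function of this restriction, and the limit is independent of that function. As $T\to\infty$, such functions approximate every $\cG$-measurable variable in probability, in particular $K_\infty'(0)$. The theorem now follows from (\ref{red2}).\hfill\rule{0.5em}{0.5em}

\end{document}
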